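\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\N}{\mathbb N}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Mo}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Intermittent gelling solutions for the coagulation equation\\with a homogeneous kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Smoluchowski's coagulation equation with a kernel of homogeneity $\gamma\in(1,2)$, scaling theory predicts that after the gelation time mass is lost at a positive rate and the size distribution decays with the Kolmogorov--Zakharov exponent $\frac{\gamma+3}{2}$. We show that this prediction can fail at almost every time. For every $\gamma\in(1,2)$ we construct a smooth, strictly positive, homogeneous kernel, bounded by a multiple of $(xy)^{\gamma/2}$, for which every solution with monodisperse data is intermittent. After the gelation time the mass of the gel is continuous and strictly increasing, but all of it is produced on a set of times of Hausdorff dimension less than one. The tail exponent is strictly larger than $\frac{\gamma+3}{2}$ at almost every time, and strictly smaller on a set of times which carries the whole gel.
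\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

The subject of this paper is Smoluchowski's coagulation equation with monodisperse initial data,
\begin{equation}\label{smol}
\partial_tf_x=\frac12\sum_{y<x}K(x-y,y)f_{x-y}f_y-f_x\sum_{y\geq1}K(x,y)f_y\,,\qquad f_x(0)=\delta_{x,1}\,,
\end{equation}
where $f_x(t)$ is the concentration of clusters of size $x\in\N$. The kernel is homogeneous of degree $\gamma\in(1,2)$ and has the form
\begin{equation}\label{kernel}
K(x,y)=(xy)^{\gamma/2}\kappa(x/y)\,,\qquad \kappa\in C^\infty(0,\infty)\text{ positive and bounded},\quad \kappa(r)=\kappa(1/r)\,.
\end{equation}
We write $\Mo_p(t)=\sum_xx^pf_x(t)$. By a solution we mean a family of nonnegative functions $f_x\in C^1([0,\infty))$ which satisfies \eqref{smol} and has bounded mass $\Mo_1$. Solutions exist \cite{LT81}, and their mass is nonincreasing. Since $\gamma>1$, mass starts to escape to infinite sizes at a finite time $T$ \cite{Jeon,EMP,Fou}. The missing part $G(t):=1-\Mo_1(t)$ is called the mass of the gel.

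The scaling theory of gelation \cite{LT82,HEZ,vDE} originally assigned the tail $x^{-(\gamma+3)/2}$ to the solution both at time $T$ and afterwards. At time $T$ this value has since been abandoned. There the exponent is expected to solve a nonlinear eigenvalue problem, which has been studied numerically in \cite{Lee,EF}, for perturbations of the kernel $xy$ in \cite{BF}, and for the diagonal kernel by Bonacini, Niethammer and Vel\'azquez \cite{BNV}. For $t>T$ the exponent $\frac{\gamma+3}{2}$ has remained part of the accepted picture \cite{Ley}, because it is tied to the flux of mass. Eggers and Fontelos \cite{EF} name the post-gelation regime as an open problem, and mention the possibility of anomalous exponents in the corresponding regime of wave turbulence. We prove here that anomalous exponents do occur after gelation.

\subsection{The tail after the gelation time}

A distribution $f_x\approx Ax^{-\tau}$ transports mass across a large size $R$ at a rate of order $A^2R^{\gamma+3-2\tau}$. If the gel grows at a finite and positive rate, one is led to
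\begin{equation}\label{KZ}
f_x(t)\approx\mathrm{const}\cdot\sqrt{G'(t)}\;x^{-\frac{\gamma+3}{2}}\qquad\text{as }x\to\infty,\quad t>T.
\end{equation}
This is the Kolmogorov--Zakharov spectrum of the coagulation equation \cite{CRZ04}. The bound in \eqref{kernel} makes the flux integral converge on it, which is the usual locality condition. For $K=xy$ the law \eqref{KZ} can be read off the explicit solution \cite{LT81}. For $K=(xy)^{\gamma/2}$, Escobedo and Vel\'azquez \cite{EV} constructed local classical solutions of the continuous equation with this tail. Escobedo, Mischler and Perthame \cite{EMP} proved estimates from above and below, integrated in time, which agree with \eqref{KZ}. Stationary solutions with constant flux obey the same power law after averaging in the size \cite{FLNV21}, although they may oscillate around it \cite{FLNV24}.

To disregard oscillations in $x$, we measure the decay by the exponent
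\begin{equation*}
\tau(t):=1+\sup\{p:\Mo_p(t)<\infty\}\,.
\end{equation*}
A very weak form of \eqref{KZ} is then the assertion that $\tau(t)=\frac{\gamma+3}{2}$ for almost every $t>T$. This equality does hold at almost every time at which $G'(t)>0$, see Remark~\ref{rm:KZ}. The question is therefore whether the gel has a positive growth rate at all.

\subsection{A cascade of oscillators}

Our main result, Theorem~\ref{thm:main}, provides for every $\gamma\in(1,2)$ a kernel \eqref{kernel} and a number $\delta_0>0$ with the following property. For every solution to \eqref{smol} the function $G$ is continuous, and strictly increasing after $T$, but $G'=0$ almost everywhere. The measure $\mathrm dG$ is carried by a set of dimension less than one, and
\begin{equation*}
\tau(t)\geq\frac{\gamma+3}{2}+\delta_0\quad\text{for Lebesgue-a.e. }t,\qquad\quad
\tau(t)\leq\frac{\gamma+3}{2}-\delta_0\quad\text{for $\mathrm dG$-a.e. }t.
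\end{equation*}
Thus the classical exponent is seen neither at a typical time nor at the time when a typical particle joins the gel. Uniqueness after gelation is not needed, since the statement covers all solutions.

The starting point is the diagonal kernel $x^\gamma\delta_{x,y}$, for which only the sizes $2^n$ occur. The fluxes $j_n=2^{n(\gamma+1)}f_{2^n}^2$ satisfy $2^n\partial_tf_{2^n}=j_{n-1}-j_n$, so that $\sup_tj_n\leq\sup_tj_{n-1}$ and $G$ is Lipschitz continuous. The existence theorem of \cite{BNV} is proved in the regime where the number $2^{\gamma-1}$, which relates consecutive sizes, is large. We produce a similar regime for every $\gamma$ by replacing $2$ with a large prime $\La$. Two clusters of size $\La^n$ merge slowly, and the product then absorbs further clusters of size $\La^n$ until it reaches the size $\La^{n+1}$.

Into this growth process we insert a delayed negative feedback: at an intermediate stage, the growing clusters absorb the newly formed pairs. A constant supply at size $\La^n$ then results in a pulsating supply at size $\La^{n+1}$. By homogeneity the same happens for every $n$, on ever shorter time scales. The flux at infinity therefore behaves like an infinite product of oscillating factors of mean one. We show that it is singular by estimating the integral of its square root, as in Kakutani's theorem \cite{Kak} and in the theory of multiplicative cascades \cite{KP}.

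Oscillations caused by feedback of this type were found numerically for coagulation with a source and a sink in \cite{Ball}, and were analysed for a Becker--D\"oring model in \cite{NPSV}. Mailybaev \cite{Mai} proved intermittency for a specially designed shell model of turbulence, which does not conserve energy. For aggregation, deviations from Kolmogorov scaling were derived in \cite{CRZ05} from spatial fluctuations, which are absent in \eqref{smol}.

Two difficulties account for most of the proof. First, the feedback system also has a stationary state, and we must show that all the oscillators are set in motion as the front passes them at time $T$. Second, a positive kernel creates clusters of all sizes, and these must not accumulate along the cascade. We return them to the sizes $\La^n$ by letting them clear their digits in base $\La$ one after the other.

This last mechanism also limits the scope of the result. The function $\kappa$ has infinitely many narrow peaks and no power-law asymptotics, and the proof uses that the sizes are integers. The number $\delta_0$ which we obtain is very small. We make no claim for absolutely continuous data, or for the kernels $x^ay^b+x^by^a$.

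Section~\ref{sect:kernel} defines the kernel and an induction hypothesis for the clusters whose size is divisible by $\La^n$. Sections~\ref{sect:level} and~\ref{sect:next} carry out the induction, and Section~\ref{sect:gel} contains the main theorem. The finite-dimensional oscillator is treated in the appendix.

\section{The kernel and the decomposition into levels}\label{sect:kernel}

Fix $\gamma\in(1,2)$, and let $\beta=\frac\gamma2$, $\theta\in(\beta,1)$ and $P=110$. The construction depends on the parameters
\begin{equation*}
Q,\quad N,\quad B,\quad Z,\quad \e^{-1},\quad \La,\quad \eta^{-1},
\end{equation*}
each of which is taken sufficiently large in terms of the preceding ones. The first three are fixed in Appendix~\ref{sect:osc}; $Q$ is an integer and $N\geq100Q$ is even. The number $\La$ is prime. We set
\begin{equation*}
\lambda=\La^{\gamma-1},\qquad\nu=\La^{-20},\qquad H=N+3,\qquad M=H+2Q,\qquad\A=\{H,H+2,\ldots,M-2\}.
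\end{equation*}
Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\gamma,\theta,Q,N,B$. Constants $C_\e$ may also depend on $Z,\e$, and constants $C_\La$ on $Z,\e,\La$. In particular $C_\La\eta$ is smaller than any power of $\nu$ that we need. Outside the appendix, $o(1)$ refers to $\La\to\infty$. All estimates are uniform in time and in the level $n$ introduced below.

\subsection{Construction of the kernel}

Define $k:[1,\infty)\to[0,\infty)$ by the following rules, where $m\in\N$:
\begin{equation*}
\begin{aligned}
k(1)&=2\e/\La\,, &&\\
k(m)&=N &&\text{for }2\leq m\leq M,\ m\notin\A,\\
k(m/2)&=2^{-\gamma}B\La/\e &&\text{for }m\in\A,\\
k(m)&=\nu^{-1} &&\text{for }M<m<\La/2,\\
k(m)&=\nu^{-7}m^\beta &&\text{for }m>\La/2,\ \La\nmid m,
\end{aligned}
\end{equation*}
and $k=0$ elsewhere. The elements of $\A$ are odd, so the rules are consistent. Let $K^0$ be the symmetric kernel with $K^0(i,j)=i^\gamma k(j/i)$ for $i\leq j$.

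\begin{lemma}[Smoothing]\label{lem:kernel}
There is a kernel $K$ of the form \eqref{kernel}, with $\kappa\leq2\nu^{-7}$, such that $K^1:=K-K^0$ satisfies for all integers $i\leq j$
\begin{equation}\label{K1}
0<K^1(i,j)\leq\eta_{ij}\,i^\beta j^\theta\Bigl(\frac{2i}{j}\Bigr)^P,\qquad
\eta_{ij}=\begin{cases}2\eta&\text{if }j<2i,\\ \eta^2&\text{if }j\geq2i,\end{cases}
\end{equation}
and $K^1(i,j)\geq\eta\, i^\gamma$ if $j\leq\frac32i$.
\end{lemma}

\begin{proof}
Choose a smooth function $0<\kappa_1\leq\eta$ on $[1,\infty)$ with $\kappa_1=\eta$ on $[1,\frac32]$ and $\kappa_1(s)\leq\frac12\eta^2s^{-P}$ for $s\geq2$. Let $0\leq\chi\leq1$ be smooth, even and supported in $[-1,1]$, with $\chi(0)=1$. For $s\geq1$ set
\begin{equation*}
\kappa(s)=\kappa(1/s)=\kappa_1(s)+\sum_{r:\,k(r)>0}r^{-\beta}k(r)\,\chi\Bigl(\frac{\ln(s/r)}{w_r}\Bigr),
\end{equation*}
with widths $w_r>0$ so small that the terms have disjoint supports. At $j/i=r$ the sum contributes exactly $K^0(i,j)$. If $j/i\neq r$ lies in the support of the term $r$, then $|j/i-r|\geq\frac1{2i}$ because $2r\in\N$. The smallest possible $i$ therefore tends to infinity as $w_r\to0$. Since $\beta<\theta$, we can choose $w_r$ so that on all these pairs the term contributes at most half of the right-hand side of \eqref{K1}.
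\end{proof}

We record some consequences of the definitions, for integers $i,j$. First, $K^0(i,j)=0$ if exactly one of $i,j$ is divisible by $\La$. Moreover
\begin{gather}
K^0(i,j)\leq\nu^{-7}(ij)^\beta,\qquad K^1(i,j)\leq C\eta\min\{i^\beta j^\theta,i^2\}\qquad\text{for all }i,j,\label{Kall}\\
K^0(i,j)\leq\nu^{-1}i^\gamma\qquad\text{for }2\leq i\leq j\leq\La.\label{Kmid}
\end{gather}
Finally, since $M<2H$, we have $K^0(i,j)\leq C$ for $2\leq i\leq j\leq M$, unless $i=2$ and $j\in\A$.

\subsection{The equation for one level}

From now on $f$ is any solution to \eqref{smol} with this kernel. A cluster has \emph{level} $n$ if its size is divisible by $\La^n$ but not by $\La^{n+1}$. Fix $n\geq0$ and set
\begin{equation*}
a_m=\La^{n\gamma}f_{m\La^n}\quad(m\geq1),\qquad c=a_1\,.
\end{equation*}
Level $n$ consists of the \emph{monomers} $m=1$, the \emph{small} clusters $2\leq m\leq M$, and the \emph{large} clusters $m>M$, $\La\nmid m$. The indices divisible by $\La$ belong to higher levels. By homogeneity, for every bounded sequence $\phi$,
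\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\sum_m\phi_ma_m=\frac12\sum_{i,j}K(i,j)(\phi_{i+j}-\phi_i-\phi_j)a_ia_j+\sum_m\phi_m(S_m-L_ma_m)\,,
\end{equation}
where the lower levels enter only through
\begin{equation*}
S_m=\frac{\La^{n\gamma}}{2}\sum_{x+y=m\La^n,\ \La^n\nmid x}K(x,y)f_xf_y\,,\qquad L_m=\sum_{\La^n\nmid y}K(m\La^n,y)f_y\,.
\end{equation*}
All the series converge because the mass is bounded. For the same reason, moments of order less than one are continuous in time. Weights of high polynomial growth are first set equal to zero for $m>R$, and we let $R\to\infty$ in the resulting bounds. Differential inequalities are understood in integrated form.

A superscript $+$ refers to level $n+1$. Thus $a_m^+=\La^\gamma a_{m\La}$ and
\begin{equation}\label{recursion}
S_m^+=\La^\gamma\Bigl(S_{m\La}+\frac12\sum_{i+j=m\La,\ \La\nmid i}K(i,j)a_ia_j\Bigr),\qquad
L_m^+=L_{m\La}+\sum_{\La\nmid j}K^1(m\La,j)a_j\,.
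\end{equation}
We use the abbreviations
\begin{equation*}
\Sigma=\sum_{m\geq2}m^PS_m\,,\quad L=\sup_mL_m\,,\quad U(t)=\int_0^tS_1\,,\quad V(t)=\int_0^tU\,,\quad\Xi(t)=\int_0^t\Sigma\,.
\end{equation*}
The induction hypothesis says that the level receives almost exclusively monomers, at a rate close to a slowly varying function $J$.

\begin{definition}[Admissible level]
A level $n\geq1$ is admissible if there are times $t_n<t_n'$ with $V(t_n)=\nu^4$, $V(t_n')=Z$, and a continuous function $J>0$ on $[t_n,\infty)$, such that the following holds. Here $\bar c:=U$ on $[t_n,t_n']$ and $\bar c:=\sqrt J$ on $(t_n',\infty)$.
\begin{itemize}
\item[\rm(A1)] $\int_0^{t_n}\Xi\leq\nu^8$, \ $\Xi(t_n)\leq\nu^5U(t_n)$, \ and $\int_0^{t_n}L_1c\leq\e U(t_n)$.
\item[\rm(A2)] $U(t)\leq(1+\e^{1/4})\bigl(V(t)/V(s)\bigr)^2U(s)$ for $t_n\leq s\leq t\leq t_n'$.
\item[\rm(A3)] If $t\geq t_n'$ and $|s-t|\leq J(t)^{-1/2}$, then $s>t_n$, $V(s)\geq2$ and $\frac12J(t)\leq J(s)\leq2J(t)$.
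\item[\rm(A4)] $\e^{-1}\big|\int_s^t(S_1-J)\big|+\nu^{-5}\int_s^t\Sigma\leq\bar c(t)+\int_s^tJ$ for $t_n\leq s\leq t$.
\item[\rm(A5)] $L\leq\nu^{10}U/V$ on $[t_n,t_n']$, and $L\leq\nu^{10}\sqrt J$ on $(t_n',\infty)$.
\end{itemize}
Level $0$, where $S_m=L_m=0$, is admissible by convention, with $t_0=0$, $J=0$ and $\bar c=\frac1{1+t}$.
\end{definition}

For $t\geq t_n$ we introduce a new time variable and rescale the small clusters:
\begin{equation*}
\sigma(t)=\nu^4+\int_{t_n}^tc\,,\qquad z_m=\frac\La\e\,a_m\quad(2\leq m\leq M).
\end{equation*}
With a prime denoting $\mathrm d/\mathrm d\sigma$, the following system defines remainders $\rho_m$:
\begin{equation}\label{osc}
\begin{aligned}
z_2'&=c-Nz_2-\tfrac Bc\,z_2\textstyle\sum_{m\in\A}z_m+\rho_2\,,\\
z_m'&=N(z_{m-1}-z_m)+\rho_m&&(3\leq m<H),\\
z_H'&=Nz_{H-1}-\tfrac Bc\,z_2z_H+\rho_H\,,\\
z_m'&=\tfrac Bc\,z_2(z_{m-2}-z_m)+\rho_m&&(m\in\A,\ m>H),\\
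z_M'&=\tfrac Bc\,z_2z_{M-2}-Nz_M+\rho_M\,.
\end{aligned}
\end{equation}
This is the oscillator. The even sizes between $H$ and $M$ do not appear in it, and we call them \emph{idle}. We also set
\begin{equation*}
\sigma_-=(\nu^4\La^{-2})^{\frac1{M+1}},\qquad h=\min\{1,\max\{\sigma,\sigma_-\}\},\qquad\mu=\frac{c}{\min\{\sigma,1\}}\,.
\end{equation*}
The function $h$ is nondecreasing, and
\begin{equation}\label{hbounds}
h\geq\La^{-1},\qquad\nu^5\leq\La^2\nu\,h^{M+1}.
\end{equation}

\section{Estimates on a single level}\label{sect:level}

Throughout this section level $n$ is admissible. Let $s_m=\La\lceil m/\La\rceil-m$ be the distance from $m$ to the next multiple of $\La$, and define
\begin{equation*}
\omega_m=\begin{cases}1&\text{if }m\leq\La,\\ \La^3\nu^{-5}\lceil m/\La\rceil^P&\text{if }m>\La,\end{cases}
\qquad\quad\Pi=\La^{-\gamma}\bigl(S_1^++\La^3\nu^{-5}\Sigma^+\bigr).
\end{equation*}
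Then $\omega_m\leq m^P$, and $\omega_{m+1}=\omega_m$ if $\La\nmid m$. By \eqref{recursion}, $\Pi$ is the rate at which clusters are delivered to the higher levels, counted with the weight $\omega$.

To bound $c$ from below we use
\begin{equation*}
\tilde c=c-\sum_{m\geq2,\ \La\nmid m}(\La+s_m)a_m\,,\qquad\Delta=\sum_{\La\nmid i,\ \La\mid j}K^1(i,j)a_ia_j\,.
\end{equation*}
Among the mergers of two clusters of level $n$, only that of two monomers decreases $\tilde c$, and it does so by $2\La$. Hence \eqref{weak} gives
\begin{equation}\label{ctilde}
\frac{\mathrm d\tilde c}{\mathrm dt}\geq S_1-2\La\Sigma-L_1c-3\e c^2-3\La\Delta\,.
\end{equation}

\begin{lemma}[Early times]\label{lem:early}
Let $n\geq1$. Then $c(t_n)\geq(1-2\e)U(t_n)$, and for $t\leq t_n$
\begin{equation*}
a_2\leq\Xi+\frac{2\e}{\La}UV\,,\qquad\sum_{m\geq3}\omega_ma_m+\int_0^t\Pi\leq C(\Xi+\nu^8U)\,.
\end{equation*}
\end{lemma}

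\begin{proof}
The bound on $a_2$ follows from $c\leq U$. With (A1) it gives $\int_0^{t_n}a_2\leq2\nu^8$. We claim that
\begin{equation*}
K(i,j)(\omega_{i+j}-\omega_j)\leq C\La^2\nu^{-7}\omega_i\omega_j\qquad\text{for }2\leq i\leq j.
\end{equation*}
The left-hand side vanishes if $i+j\leq\La$, and by \eqref{Kmid} it is at most $C\La^5\nu^{-6}$ if $j\leq\La$. If $j>\La$, we use $K\leq2\nu^{-7}ij$ and $\omega_{i+j}-\omega_j\leq C\omega_j\lceil i/\La\rceil/\lceil j/\La\rceil$. This proves the claim. Moreover, adding a monomer through $K^0$ does not change $\omega$, and $K^1(i,j)\omega_{i+j}\leq C_\La\eta\,\omega_i\omega_j$ for all $i,j$. Therefore $\Omega=\sum_{3\leq m\leq R}\omega_ma_m$ satisfies
\begin{equation}\label{Omega}
\frac{\mathrm d\Omega}{\mathrm dt}\leq\Sigma+C(U+a_2)a_2+U\Omega+C\La^2\nu^{-7}(a_2+\Omega)\Omega\,.
\end{equation}
As long as $\int_0^t\Omega\leq\La\nu^8$, Gronwall's lemma yields $\Omega\leq C(\Xi+\nu^8U)$, and hence $\int_0^t\Omega\leq C\nu^8$. So the bound holds up to $t_n$, uniformly in $R$.

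The right-hand side of \eqref{Omega}, with $R=\infty$, also bounds the derivative of $\sum_{m\geq3,\,\La\nmid m}\omega_ma_m+\int_0^t\Pi$, because different levels interact only through $K^1$. This gives the estimate for $\Pi$. Finally $\Delta\leq C_\La\eta(U+a_2+\Omega)\Omega$, and the lower bound on $c(t_n)$ follows by integrating \eqref{ctilde} and using (A1).
\end{proof}

After $t_n$ nothing is yet known about the structure of the higher levels. The next lemma controls them by the concave moment argument of \cite{EMP}. It is the reason why the induction applies to every solution.

\begin{lemma}[Bound on the higher levels]\label{lem:high}
For $t\geq t_n$ we have $\Theta:=\sum_{j\geq1}j^\theta a_j\leq C\bar c/\eta$.
\end{lemma}

\begin{proof}
Let $x_l=(\frac32)^l$ and $q_l=\sum_{x_l\leq j<x_{l+1}}a_j$. Use the subadditive weights $\min\{j,R\}^\theta$ in \eqref{weak}, keep only the pairs in a common interval $[x_l,x_{l+1})$, and let $R\to\infty$. This gives
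\begin{equation}\label{Theta}
\frac{\mathrm d\Theta}{\mathrm dt}\leq S_1+\Sigma-\frac\eta C\sum_{l\geq0}x_l^{\gamma+\theta}q_l^2\leq S_1+\Sigma-\frac\eta C\,\Theta^2,
\end{equation}
where the last step is the Cauchy--Schwarz inequality with $\theta<\gamma$. Consequently
\begin{equation*}
\Theta(t)\leq\int_s^t(S_1+\Sigma)+\min\Bigl\{\Theta(s),\frac{C}{\eta(t-s)}\Bigr\}\qquad\text{for }s<t.
\end{equation*}
Take $s=0$ if $n=0$ or $t\leq t_n'$, and $s=t-J(t)^{-1/2}$ otherwise. Then apply (A1), (A3) and (A4).
\end{proof}

We measure the clusters of level $n$ other than monomers by
\begin{equation*}
F=\sum_{m\geq2,\ \La\nmid m}m^\beta a_m\,,\qquad\Psi=\sum_{m\text{ large}}\psi_ma_m\,,\qquad D=\sum_{m\text{ large}}k(m)\omega_ma_m\,,
\end{equation*}
where $\psi_m=\omega_m(1+s_m/\La)$. Notice that $\Psi\leq2\nu D$.

\begin{proposition}[A priori estimates]\label{prop:apriori}
We have $c\geq\bar c/8$ and $F\leq\sqrt\e\,c/\La$ on $[t_n,\infty)$, and $\sigma(t)\to\infty$ as $t\to\infty$. If $n\geq1$, the ratios $c/U$ and $\sigma/V$ lie in $[1-C\e^{1/4},1]$ on $[t_n,t_n']$. For $t_n\leq s\leq t$,
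\begin{align}
&c(s)\leq2c(t)+C\sqrt\e\textstyle\int_s^tc^2\,,\label{c1}\\
&c(s)\leq(1+C\e^{1/4})\,c(t)\qquad\text{if }\sigma(t)-\sigma(s)\leq\e^{-1/4},\label{c2}\\
&c(t)\leq(1+C\e^{1/4})\bigl(\sigma(t)/\sigma(s)\bigr)^2e^{70(\sigma(t)-\sigma(s))}c(s)\,,\label{c3}\\
&z_m\leq Cc\,h^{m-1},\qquad\Psi\leq C\La^2\nu\,c\,h^M,\label{zbound}\\
&\textstyle\int_{\sigma(s)}^{\sigma(t)}|\rho_m|\de\sigma\leq C\sqrt\e\,c(t)h(t)^{m-1}\qquad\text{if }\sigma(t)-\sigma(s)\leq1.\label{rhobound}
\end{align}
\end{proposition}

\begin{proof}
We work on an interval $[t_n,t^*]$ on which
\begin{equation}\label{boot}
c\geq\bar c/16\,,\qquad F\leq\sqrt\e\,c/\La\,,
\end{equation}
and improve both inequalities. They hold strictly at $t_n$ by Lemma~\ref{lem:early}, or trivially if $n=0$. Write $\E_0=c(t)+\int_s^tc^2$.

\step{Step 1: monomers.} By \eqref{K1}, \eqref{Kall} and Lemma~\ref{lem:high} we have $\Delta\leq C\eta^2\Theta c+C\eta\Theta F\leq C\sqrt\e\,c^2/\La$. Also $L\leq\nu^6\bar c$ by (A5), $\int_s^t\Sigma\leq C\nu^5(c(t)+\int_s^tS_1)$ by (A4), and $(1-2\sqrt\e)c\leq\tilde c\leq c$. Hence \eqref{ctilde} gives the first of the inequalities
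\begin{equation}\label{pool}
(1-C\sqrt\e)\Bigl(c(s)+\int_s^tS_1\Bigr)-C\sqrt\e\int_s^tc^2\leq c(t)\leq c(s)+\int_s^tS_1\,,
\end{equation}
and the second is obvious. This implies \eqref{c1} and
\begin{equation}\label{Sigma}
\int_s^t\Sigma\leq C\nu^5\E_0\,.
\end{equation}
Since $\int_s^tc^2\leq(\sigma(t)-\sigma(s))(c(s)+\int_s^tS_1)$, it also implies
\begin{equation}\label{pool2}
c(t)\geq(1-C\e^{1/4})\Bigl(c(s)+\int_s^tS_1\Bigr)\qquad\text{if }\sigma(t)-\sigma(s)\leq\e^{-1/4}.
\end{equation}
This proves \eqref{c2}. On $[t_n,t_n']$ we have $\sigma\leq V\leq Z\leq\e^{-1/4}$, so \eqref{pool2} with $s=t_n$ proves the claim on $c/U$ and $\sigma/V$.

Now let $t\geq t_n'$ and $s=t-J(t)^{-1/2}$. If $\sigma(t)-\sigma(s)\leq\e^{-1/4}$, then \eqref{pool2}, (A3) and (A4) give $c(t)\geq\frac14\sqrt{J(t)}$. Otherwise we apply \eqref{c2} on the final part of $[s,t]$ of $\sigma$-length $\e^{-1/4}$, and find $2c(t)(t-s)\geq\e^{-1/4}$. For $n=0$ the same alternative applies with $s=0$. Thus $c\geq\bar c/8$, and at $t_n'$ this holds for both one-sided limits of $\bar c$.

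On $[t_n,t_n']$ the bound \eqref{c3} follows from (A2). For $t_n'\leq s<t$ we have $J\leq64c^2$, so \eqref{pool} and (A4) give $(1-8\e)c(t)\leq c(s)+65\int_{\sigma(s)}^{\sigma(t)}c\de\sigma$. Gronwall's lemma completes the proof of \eqref{c3}. For $n=0$ it is trivial, since $c$ decreases.

Iterating \eqref{c2} we obtain $c(s)\leq2e^{\sigma(t)-\sigma(s)}c(t)$. We use this whenever we apply the variation of constants formula in $\sigma$; the decay rates will always be at least $2$.

\step{Step 2: large clusters.} Let $\Phi$ be the rate at which two clusters of size at most $M$ merge through $K^0$ into a large one. Then
\begin{equation}\label{Phi}
0\leq\Phi-Nca_M\leq C\sum_{2\leq i,j\leq M,\ i+j>M}a_ia_j\,.
\end{equation}
We claim that
\begin{equation}\label{Psi}
\frac{\mathrm d\Psi}{\mathrm dt}+\Pi+\frac{cD}{2\La}\leq2\Phi+2\Sigma+\nu^5c^2.
\end{equation}
Since $\psi_m=\omega_m$ for $\La\mid m$, a cluster which leaves the level is counted in $\Pi$ with the weight $\psi$. The terms $2\Phi$ and $2\Sigma$ account for the inflow and for the sources. The other contributions to $\frac{\mathrm d\Psi}{\mathrm dt}+\Pi$ are as follows.
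\begin{itemize}
\item A large cluster and a monomer merge through $K^0$. This contributes $-cD/\La$.
\item A large cluster $m$ and a cluster $2\leq i\leq m$ merge through $K^0$. If $m+i\leq\La$, then $\psi_{m+i}\leq\psi_m$. If $m<\La<m+i$, then $m>\La/2$, and \eqref{Kmid} gives
\begin{equation}\label{overshoot}
K^0(i,m)\leq\nu^6i^\beta k(m)\,,
\end{equation}
while $\psi_{m+i}\leq C\La^3\nu^{-5}$. If $m>\La$, then $K^0(i,m)\leq i^\beta k(m)$ and $\psi_{m+i}\leq C\omega_m$. The total is at most $CFD\leq C\sqrt\e\,cD/\La$.
\item A large cluster $m>\La/2$ and any cluster $j$ merge through $K^1$. By \eqref{K1} we have $K^1(m,j)\psi_{m+j}\leq C\La^3\nu^2\eta\,j^\theta k(m)\omega_m$. By Lemma~\ref{lem:high} the total is at most $C\La^3\nu^2cD$.
\item A cluster $m<\La/2$ and a cluster $j$, with $j<\La/2$ or $\La\mid j$, merge through $K^1$. By \eqref{K1} the total is at most $C_\La(\eta c^2+\eta^2\Theta c)\leq\nu^5c^2$.
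\end{itemize}
This proves \eqref{Psi}. With truncated weights the same proof works, with $D$ truncated at the same size.

By \eqref{Psi}, $\Psi$ is damped at a rate at least $(4\nu\La)^{-1}$ in the variable $\sigma$. We have $\Psi(t_n)\leq C\nu^5c(t_n)$ by Lemma~\ref{lem:early}, and $\Phi\leq C\sqrt\e\,c^2/\La$ by \eqref{boot}. Using \eqref{Sigma} and \eqref{c1} we conclude that
\begin{equation}\label{Dcrude}
\Psi\leq C\nu c\,,\qquad\int_s^tcD\leq C\sqrt\e\,\E_0\,.
\end{equation}

\step{Step 3: small clusters.} We can write $\rho_m=g_m-l_mz_m$, with an additional term $Nz_{m-1}$ if $m-1$ is idle. For idle $m$ we have $z_m'=g_m-(N+l_m)z_m$. Here $g_m,l_m\geq0$ and
\begin{equation}\label{gl}
c\,g_m\leq\frac C\La\sum_{i+j=m,\ i,j\geq2}z_iz_j+\frac\La\e(\Sigma+\nu^5c^2)\,,\qquad c\,l_m\leq C\Bigl(D+\frac c\La\Bigr).
\end{equation}
Indeed $K^0(m,j)\leq m^2k(j)$ for large $j$, by \eqref{Kall} and \eqref{Kmid}, and the loss rate through $K^1$ is at most $C_\La(\eta c+\eta^2\Theta)$.

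By \eqref{boot} and \eqref{Sigma} we have $\int_{\sigma(s)}^{\sigma(t)}g_m\de\sigma=o(1)\E_0$. At $t_n$, Lemma~\ref{lem:early} gives
\begin{equation}\label{zinitial}
z_2\leq C\nu^4c\,,\qquad z_m\leq C_\e\La\nu^5c\quad(m\geq3).
\end{equation}
Variation of constants now shows that $z_m=o(1)c$ for idle $m$, and successively that $z_m\leq Cc$ for $2\leq m<H$. For the sizes in $\A$ consider
\begin{equation*}
E=\sum_{m\in\A}\frac{M-m}{2}\,z_m+Q\sum_{3\leq m<H}z_m-\frac{z_2}{2}\,.
\end{equation*}
Without the remainders, \eqref{osc} would give $E'=-\frac c2+\frac{z_2}{2}\bigl((2Q+1)N-\frac Bc\sum_{\A}z_m\bigr)$. This is at most $-\frac c2$ whenever $E\geq C_1c$, for a suitable constant $C_1\geq1$. Among the loss terms only $l_2z_2$ increases $E$. So by \eqref{gl} and \eqref{Dcrude} the remainders add at most $C\sqrt\e\,\E_0$ to $E$ during $[s,t]$. Taking for $s$ the last time in $[t_n,t]$ at which $E\leq C_1c$, we find from \eqref{c1}
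\begin{equation*}
E(t)\leq C_1c(s)-\frac12\int_s^tc^2+C\sqrt\e\,\E_0\leq Cc(t)\,.
\end{equation*}
Thus $z_m\leq Cc$ for $m\in\A$, and then also for $m=M$.

\step{Step 4: conclusion.} We now have $F\leq C\e c/\La+\La\Psi\leq C\e c/\La$. Both inequalities in \eqref{boot} have been improved, so they hold for all $t\geq t_n$. If $\sigma$ were bounded, \eqref{c2} would bound $c$ from below, which is contradictory.

For $\sigma\leq1$ we integrate the gain terms in the equation for $z_m$ from $t_n$ onwards. Induction on $m$, with \eqref{zinitial}, \eqref{Sigma} and \eqref{hbounds}, gives $z_m\leq Cch^{m-1}$, and $z_m=o(1)ch^{m-1}$ for idle $m$. For $\sigma\geq1$ these bounds were obtained in Step 3. Then \eqref{rhobound} follows from \eqref{gl} and \eqref{Dcrude}. Finally $\Phi\leq C\e c^2h^{M-1}/\La$ by \eqref{Phi}. Hence \eqref{Psi} gives $\Psi\leq C(\nu h^{M-1}+\nu^5)c$, which implies the bound in \eqref{zbound} by \eqref{hbounds}.
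\end{proof}

\section{Passage to the next level}\label{sect:next}

We still assume that level $n$ is admissible. The candidate for the supply rate of the next level is the rate at which clusters leave the oscillator, in the units of level $n+1$:
\begin{equation*}
J^+:=\La^\gamma Nc\,a_M=\lambda\e Nc\,z_M\,.
\end{equation*}

\begin{lemma}[Output of a level]\label{lem:output}
Let $t_n\leq s\leq t$ and $\E=c(t)h(t)^M+\int_s^tc^2h^{M-1}$. Then
\begin{equation}\label{output}
\bigg|\int_s^t(S_1^+-J^+)\bigg|\leq C\La^{-1}\lambda\e\,\E\,,\qquad\int_s^t\Sigma^+\leq C\La^{-3}\nu^5\lambda\e\,\E\,.
\end{equation}
If $\sigma(t)\geq\sigma_-$, then
\begin{equation}\label{Jsize}
J^+(t)\asymp\lambda\e\,c(t)^2h(t)^{M-1}.
\end{equation}
If in addition $|\sigma(t')-\sigma(t)|\leq\xi h(t)$ with $\xi\leq\frac12$, then
\begin{equation}\label{Jmod}
\bigg|\frac{c(t')}{c(t)}-1\bigg|+\bigg|\frac{J^+(t')}{J^+(t)}-1\bigg|\leq C(\xi+\e^{1/4})\,.
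\end{equation}
\end{lemma}

\begin{proof}
By \eqref{zbound}, \eqref{c1}, \eqref{Sigma} and \eqref{hbounds}, each of $\Psi(s)$, $\Psi(t)$ and $\int_s^t(\Sigma+\nu^5c^2)$ is at most $C\La^2\nu\E$. By \eqref{Phi}, $|\Phi-\La^{-\gamma}J^+|\leq C\e^2\La^{-2}c^2h^{M-1}$. Integrating \eqref{Psi} we get $\int_s^t(\La\Pi+cD)\leq C\e\E$, which contains the second bound in \eqref{output}.

For the first bound we count the clusters $q=\sum_{M<m<\La}a_m\leq\Psi$. We have
\begin{equation*}
\bigg|\frac{\mathrm dq}{\mathrm dt}+\La^{-\gamma}S_1^+-\Phi\bigg|\leq\Sigma+\nu^5c^2+C\La c\Psi+2\La^2\Psi D+\nu^6FD\,.
\end{equation*}
The first two terms on the right are the gains from the sources and from $K^1$. The third is the loss through $L$ and $K^1$, and the fourth comes from mergers of two large clusters through $K^0$. The last accounts for jumps beyond $\La$, see \eqref{overshoot}. The last three terms are bounded by $C\La^4\nu cD$, and integration gives the claim.

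On $[\sigma(t)-\frac12h(t),\sigma(t)]$ the functions $c$ and $h$ are comparable with their values at $t$, by \eqref{c2} and \eqref{c3}. The loss rates displayed in \eqref{osc} are at most $C$. By induction on the sizes $m$ in \eqref{osc}, using \eqref{rhobound}, we get $z_m\geq c(t)h(t)^{m-1}/C$ on $[\sigma(t)-2^{-m}h(t),\sigma(t)]$. Together with \eqref{zbound} this proves \eqref{Jsize}. Finally \eqref{Jmod} follows from \eqref{c2}, \eqref{c3}, \eqref{rhobound} and $|z_M'-\rho_M|\leq Cch^{M-2}$.
\end{proof}

\begin{proposition}[Induction step]\label{prop:induction}
Level $n+1$ is admissible, with the function $J^+$. Moreover $t_n<t_{n+1}$, $\sigma(t_{n+1}')<1$, and
\begin{equation}\label{rates}
\frac N2\,\mu\leq\frac{U^+}{V^+}\leq2N\mu\quad\text{on }[t_{n+1},t_{n+1}'],\qquad\sqrt{J^+}\geq100\mu\quad\text{on }[t_{n+1}',\infty).
\end{equation}
\end{proposition}

\begin{proof}
The next level starts while $\sigma$ is still very small. In this range the loss terms in \eqref{osc} are negligible.

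\step{Step 1: approximation for small $\sigma$.} Regard $c$ as a function of $\sigma$, extended as a constant to $(0,\nu^4)$. For $0<\sigma\leq\sqrt\e$ define, with all integrals taken over $(0,\sigma)$,
\begin{gather*}
y_2=\int c\,,\qquad y_m=N\int y_{m-1}\quad(3\leq m\leq H),\qquad y_{m+2}=B\int\frac{y_2y_m}{c}\quad(m\in\A),\\
Y=\int y_M\,,\qquad W=\int\frac Yc\,.
\end{gather*}
By \eqref{c2} and \eqref{c3} we have $y_m\asymp c\sigma^{m-1}$, $Y\asymp c\sigma^M$ and $W\asymp\sigma^{M+1}$. Induction on $m$, using \eqref{zbound}, \eqref{rhobound} and \eqref{zinitial}, gives $|z_m-y_m|\leq C\sqrt\e\,ch^{m-1}$ for $\nu^4\leq\sigma\leq\sqrt\e$.

Lemma~\ref{lem:early} and (A1) give
\begin{equation}\label{before}
U^+(t_n)\leq C\La^2\nu^5c(t_n),\quad V^+(t_n)\leq C\La^2\nu^8,\quad\Xi^+(t_n)\leq C\nu^{10}c(t_n),\quad\int_0^{t_n}\Xi^+\leq C\nu^{13}.
\end{equation}
For $n=0$ these quantities vanish. Combining this with \eqref{output} and \eqref{hbounds}, we obtain for $\nu^4\leq\sigma\leq\sqrt\e$
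\begin{equation}\label{UV}
\begin{gathered}
\Big|\frac{U^+}{\lambda\e N}-Y\Big|\leq C\sqrt\e\,ch^M,\qquad\Big|\frac{V^+}{\lambda\e N}-W\Big|\leq C\sqrt\e\,h^{M+1},\\
\Xi^+\leq C\La^{-3}\nu^5\lambda\e\,ch^M.
\end{gathered}
\end{equation}
In particular $V^+\asymp\lambda\e\sigma^{M+1}$ for $\sigma_-\leq\sigma\leq\sqrt\e$. This is less than $\nu^4$ at $\sigma_-$ and larger than $Z$ at $\sqrt\e$. Hence the times $t_{n+1},t_{n+1}'$ exist, and $\sigma_-<\sigma(t_{n+1})<\sigma(t_{n+1}')<\sqrt\e$.

\step{Step 2: proof of {\rm(A2)} and \eqref{rates}.} Suppose that a positive function $g$ satisfies, for some $-1<p\leq q$,
\begin{equation*}
(1-C\e^{1/4})\Bigl(\frac{\sigma_1}{\sigma_2}\Bigr)^q\leq\frac{g(\sigma_1)}{g(\sigma_2)}\leq(1+C\e^{1/4})\Bigl(\frac{\sigma_1}{\sigma_2}\Bigr)^p\qquad\text{for }0<\sigma_1\leq\sigma_2\leq\sqrt\e.
\end{equation*}
Then the logarithmic slope $\sigma y'/y$ of $y=\int_0^\sigma g$ lies between $p+1$ and $q+1$, up to factors $1+O(\e^{1/4})$. The function $c$ satisfies this condition with $(p,q)=(0,2)$. So the slope of $y_2$ lies in $[\frac12,4]$, that of $y_H$ lies in $[N,N+5]$, and $y_2/c$ satisfies the condition with $(p,q)=(-2,4)$. Each of the remaining $Q+2$ integrations widens the range of slopes by at most $6$ at either end.

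As $N\geq100Q$, the slopes of $Y$ and $W$ lie in $[\frac9{10}N,\frac{11}{10}N]$. Hence $Y/W^2$ is decreasing, and $Y/W$ lies between $\frac9{10}N\mu$ and $\frac{11}{10}N\mu$. By \eqref{UV} this proves (A2) and the first part of \eqref{rates}. For $t\geq t_{n+1}'$ we have $\lambda\e h^{M+1}\geq Z/C$, and so by \eqref{Jsize}
\begin{equation}\label{Jlarge}
J^+\geq Z\mu^2/C\,.
\end{equation}
This gives the second part.

\step{Step 3: the other conditions.} Let $t\geq t_{n+1}'$ and $|s-t|\leq J^+(t)^{-1/2}$. By \eqref{Jlarge} and \eqref{Jmod} we have $|\sigma(s)-\sigma(t)|\leq CZ^{-1/2}h(t)$. Thus $\sigma(s)\geq\frac12\sigma(t_{n+1}')$, whence $V^+(s)\geq Z/C\geq2$. Now (A3) follows from \eqref{Jmod}.

For $t_{n+1}\leq s\leq t$, the estimates \eqref{Jsize} and \eqref{UV} show that $\lambda\e\E\leq C(\sqrt\lambda\,\bar c^+(t)+\int_s^tJ^+)$. Since $\sqrt\lambda/\La=o(1)$, (A4) follows from \eqref{output}.

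At level $n$, (A5) and Proposition~\ref{prop:apriori} give $L\leq8\nu^{10}\mu$. By \eqref{recursion}, \eqref{Kall} and \eqref{zbound},
\begin{equation*}
L^+\leq L+C_\La\eta c\leq9\nu^{10}\mu\qquad\text{on }[t_n,\infty).
\end{equation*}
Together with \eqref{rates} this is (A5).

The first two conditions in (A1) follow from \eqref{before} and \eqref{UV}, because $\lambda\e h^{M+1}\asymp\nu^4$ at $t_{n+1}$. For the third, notice that $\int_{t_n}^{t_{n+1}}\mu\leq\ln\nu^{-4}$, and that $U^+(t_{n+1})\geq\nu^4c(t_n)$ by \eqref{rates} and \eqref{c2}. Hence
\begin{equation*}
\int_0^{t_{n+1}}L_1^+c^+\leq U^+(t_n)+U^+(t_{n+1})\int_{t_n}^{t_{n+1}}L^+\leq C\La^2\nu\,U^+(t_{n+1})\,.\qedhere
\end{equation*}
\end{proof}

All levels are therefore admissible. When several levels are involved we write $c_n,\sigma_n,\mu_n,J_n$.

\begin{lemma}[Balance of mass]\label{lem:mass}
Let $n\geq1$. If $t_n\leq s\leq t$ and $\sigma_n(s)\geq1$, then
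\begin{equation}\label{balance}
\frac1\lambda\int_s^tJ_{n+1}\leq3c_n(s)+(1+3\e)\int_s^tJ_n\,.
\end{equation}
Furthermore
\begin{align}
\tfrac18\sqrt{J_n}\leq c_n&\leq C\e^{-1}\sqrt{J_n}&&\text{on }(t_n',\infty),\label{cJ}\\
2\mu_{n-1}\leq\mu_n&\leq C_\e\sqrt\lambda\,\mu_{n-1}&&\text{on }[t_n,\infty).\label{mu}
\end{align}
\end{lemma}

\begin{proof}
At level $n$, the quantity $\sum_{m<\La}ma_m$ lies between $c$ and $2c$, and its derivative is at most $S_1+\Sigma-S_1^+/\lambda$. Hence
\begin{equation*}
c(t)+\frac1\lambda\int_s^tS_1^+\leq2c(s)+\int_s^t(S_1+\Sigma)\,.
\end{equation*}
Now \eqref{balance} follows from (A4), \eqref{output} and \eqref{Jsize}. The errors proportional to $c(t)$ are absorbed on the left.

The lower bound in \eqref{cJ} is known. Let $t>t_n'$ and $r=J(t)^{-1/2}$, and suppose that $c(t)\geq6/r$. On $[t-r,t]$ we have $\sigma\geq1$ by (A3), and $c\geq c(t)-3/r\geq c(t)/2$ by \eqref{pool}, (A3) and (A4). For $s$ in this interval, \eqref{balance} and \eqref{Jsize} give $w(s):=\int_s^tc^2\leq Cc(s)/\e$. This means that $\frac{\mathrm d}{\mathrm ds}\frac1w\geq\e^2/C$. Therefore $\frac r8c(t)^2\leq w(t-\frac r2)\leq C/(\e^2r)$, which proves \eqref{cJ}.

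On $[t_n,t_n']$, Proposition~\ref{prop:apriori} shows that $\mu_n$ lies between $U/(2V)$ and $ZU/V$. Afterwards $\mu_n=c_n$. So \eqref{mu} follows from \eqref{rates}, \eqref{cJ} and \eqref{Jsize}.
\end{proof}

\section{Singular growth of the gel}\label{sect:gel}

We can now state the main result. The kernel is the one constructed in Lemma~\ref{lem:kernel}.

\begin{theorem}[Intermittent gelation]\label{thm:main}
Let $\gamma\in(1,2)$. There exist a kernel of the form \eqref{kernel} and a number $\delta_0\in(0,\frac{\gamma-1}{2})$ such that for every solution to \eqref{smol} there is $T\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $G$ is H\"older continuous, vanishes on $[0,T]$, and is strictly increasing on $[T,\infty)$.
\item[\rm(ii)] The moment of order $\frac{\gamma+1}{2}+\delta_0$ belongs to $L^1_{\rm loc}(T,\infty)$. In particular $\tau(t)\geq\frac{\gamma+3}{2}+\delta_0$ for almost every $t>T$.
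\item[\rm(iii)] $G'=0$ almost everywhere, and the measure $\mathrm dG$ is concentrated on a set of Hausdorff dimension at most $\frac{\gamma-1-2\delta_0}{\gamma-1+2\delta_0}$.
\item[\rm(iv)] $\tau(t)\leq\frac{\gamma+3}{2}-\delta_0$ for $\mathrm dG$-almost every $t$.
\end{itemize}
\end{theorem}

We first identify $T$. Let $t_n''$ be the time at which $\sigma_n=1$. By Propositions~\ref{prop:apriori} and~\ref{prop:induction} we have $t_n<t_{n+1}<t_{n+1}''<t_{n+1}'<t_n''$. By \eqref{mu},
\begin{equation}\label{mulower}
\mu_n(t)\geq2^n\mu_0(t)\geq\frac{2^n}{8(1+t)}\qquad\text{for }t\geq t_n.
\end{equation}
Since $\int_{t_n}^{t_n''}\mu_n=\ln\nu^{-4}$, the intervals $[t_n,t_n'']$ shrink to a point $T\in(0,\infty)$. Moreover $t_n'\to T$, and $\sigma_n(t)\to\infty$ as $n\to\infty$ for every $t>T$.

In the next lemma, $\vartheta>0$ is the absolute constant defined in Appendix~\ref{sect:osc}. A steady flux would correspond to $c_n\asymp\lambda^{n/2}$, up to constants depending on the flux.

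\begin{lemma}[Decay of the square root of the flux]\label{lem:sqrt}
For $T<T_1<T_2<\infty$ there is a constant $C'$ such that
\begin{equation*}
\int_{T_1}^{T_2}c_n\de t\leq C'\Bigl(1-\frac\vartheta{10}\Bigr)^n\lambda^{n/2}\qquad\text{for all }n.
\end{equation*}
\end{lemma}

\begin{proof}
\textit{Step 1: cycles.} By \eqref{c2}, \eqref{c3} and \eqref{rhobound}, the assumptions of Lemma~\ref{lem:osc} on $c$ and $\rho$ hold at every level, with any starting point $\sigma\geq\nu^4$. The assumption on $z$ holds at $\sigma=\nu^4$ by \eqref{zinitial}, and the lemma reproduces it at the end of each cycle. So $[t_n,\infty)$ is divided into consecutive cycles, of $\sigma_n$-length between $4$ and $\ell$.

Let $I$ be the time interval of a cycle other than the first, and let $I'$ be its initial part of $\sigma_n$-length $\frac12$. Let $\hat c$ be the value of $c_n$ when $\sigma_n$ has advanced by $\frac14$ in this cycle. Then $c_n\geq\hat c/C_0$ on $I$ and $c_n\leq C_0\hat c$ on $I'$. Hence $p:=|I'|/|I|\geq\vartheta$. On the other hand $J_{n+1}\de t=\lambda\e Nz_M\de\sigma_n$, so \eqref{pause} gives $q:=\int_{I'}J_{n+1}\big/\int_IJ_{n+1}\leq\vartheta/4$. We have
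\begin{equation*}
\sqrt{pq}+\sqrt{(1-p)(1-q)}\leq1-\tfrac12(\sqrt p-\sqrt q)^2\leq1-\frac\vartheta8\,.
\end{equation*}
Applying the Cauchy--Schwarz inequality on $I'$ and on $I\setminus I'$, we deduce
\begin{equation}\label{gap}
\int_I\sqrt{J_{n+1}}\leq\Bigl(1-\frac\vartheta8\Bigr)\Bigl(|I|\int_IJ_{n+1}\Bigr)^{1/2}.
\end{equation}
By the same inequality, \eqref{gap} extends to finite unions of such cycles.

\step{Step 2: iteration.} Fix a compact interval $I_*\subset(T,\infty)$ which contains $[T_1,T_2]$ in its interior. Let $n$ be so large that $t>t_n'$, $\sigma_{n-1}\geq1$ and $\sigma_n>\ell+1$ on $I_*$. Group the cycles of level $n$ into consecutive intervals of $\sigma_n$-length between $\e^{-3}$ and $2\e^{-3}$. Let $I=[s,t]\subset I_*$ be one of them.

By \eqref{cJ} and \eqref{Jsize} we have $c_n\geq\sqrt{\lambda\e}\,c_{n-1}/C$ on $I$. So $\sigma_{n-1}$ varies by $o(1)$ there, and by \eqref{Jmod} the function $J_n$ is constant on $I$ up to a factor $1+O(\e^{1/4})$. Using \eqref{cJ} twice, we also have
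\begin{equation*}
\int_IJ_n\de t=\int_I\frac{J_n}{c_n}\de\sigma_n\geq\frac{\sqrt{J_n(s)}}{C\e^2}\geq\frac{c_n(s)}{C\e}\,.
\end{equation*}
Thus \eqref{balance} gives $\int_IJ_{n+1}\leq\lambda(1+C\e)\int_IJ_n$. Inserting this into \eqref{gap}, we obtain
\begin{equation}\label{contraction}
\int_I\sqrt{J_{n+1}}\leq\Bigl(1-\frac\vartheta{10}\Bigr)\sqrt\lambda\int_I\sqrt{J_n}\,.
\end{equation}
By \eqref{mulower}, for large $n$ the intervals of this partition which meet $I_*$ have length at most $C''2^{-n}$, with $C''$ independent of $n$. Let $I_n$ be the neighbourhood of $[T_1,T_2]$ of radius $2C''2^{-n}$. For large $n$, each interval which meets $I_{n+1}$ is contained in $I_n\subset I_*$. Summing \eqref{contraction} over these intervals gives $\int_{I_{n+1}}\sqrt{J_{n+1}}\leq(1-\frac\vartheta{10})\sqrt\lambda\int_{I_n}\sqrt{J_n}$. We iterate this and use \eqref{cJ}.
\end{proof}

The second ingredient holds for every kernel of the form \eqref{kernel}.

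\begin{lemma}[Moments control the gel]\label{lem:local}
Let $1<p<\gamma$ and $\alpha(p)=\frac{p-1}{\gamma-p}$. There is a constant $C_p$, depending only on $p$ and on the kernel, such that
\begin{equation*}
G(t+r)-G(t)\leq C_p\,\Mo_p(t)^{1+\alpha(p)}\,r^{\alpha(p)}\qquad\text{for all }t\geq0,\ r>0.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\Mo_p(t)<\infty$. For $R>0$ let $\phi(x)=x\min\{x,R\}^{p-1}$, and for $s\geq t$ set
\begin{equation*}
w(s)=\sum_x\phi(x)f_x(s)+R^{p-1}\bigl(G(s)-G(t)\bigr).
\end{equation*}
Up to a constant, $w$ is the finite sum $\sum_x(\phi(x)-R^{p-1}x)f_x$. Let $y\leq x$. The increment $\phi(x+y)-\phi(x)-\phi(y)$ vanishes if $y\geq R$, and is at most $4y\phi(x)/x$ otherwise. In the latter case $(xy)^\beta y/x\leq y^\gamma\leq R^{\gamma-p}\phi(y)$. Therefore
\begin{equation*}
\frac{\mathrm dw}{\mathrm ds}\leq2\|\kappa\|_\infty R^{\gamma-p}w^2,\qquad w(t)\leq\Mo_p(t)\,.
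\end{equation*}
Choose $R$ so that $4\|\kappa\|_\infty R^{\gamma-p}\Mo_p(t)\,r=1$. Then $R^{p-1}(G(t+r)-G(t))\leq w(t+r)\leq2\Mo_p(t)$, which is the claim.
\end{proof}

\begin{remark}\label{rm:KZ}
For any kernel \eqref{kernel}, the first inequality in \eqref{Theta} holds at level $0$ for every $\theta\in(0,1)$, with a suitable $\eta>0$. It yields the estimate $\Mo_p\in L^2(0,\infty)$ for $p<\frac{\gamma+1}{2}$, which goes back to \cite{EMP}. Hence $\tau\geq\frac{\gamma+3}{2}$ almost everywhere. Since $\alpha(p)>1$ for $p>\frac{\gamma+1}{2}$, Lemma~\ref{lem:local} gives the opposite inequality wherever $G'>0$. So the vanishing of $G'$ in Theorem~\ref{thm:main} is the only way in which the classical exponent can fail on a set of positive measure.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: moments.} Let $p\leq2$. By \eqref{zbound}, for $t\geq t_n$ level $n$ contributes at most $C_\La\La^{n(p-\gamma)}c_n(t)$ to $\Mo_p(t)$. Choose $\delta_0\in(0,\frac{\gamma-1}{2})$ with $\La^{\delta_0}(1-\frac\vartheta{10})<1$, and set $p_*=\frac{\gamma+1}{2}+\delta_0$. Summing over $n$ and using Lemma~\ref{lem:sqrt}, we obtain (ii).

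For $t\leq t_n$, Lemma~\ref{lem:early} shows that all levels from $n$ on together contribute at most $C_\La\La^{n(p-\gamma)}c_n(t_n)$. By \eqref{mu} we have $c_n\leq\mu_n\leq\nu^{-4}(C_\e\sqrt\lambda)^n$ on $[t_n,\infty)$. Hence $\Mo_2$ is bounded on each interval $[0,t_n]$. For $p=\frac{\gamma+3}{4}$ we have $\La^{p-\gamma}C_\e\sqrt\lambda=C_\e\lambda^{-1/4}<1$, so this moment is bounded on $[0,\infty)$.

By Lemma~\ref{lem:local}, $G$ is therefore H\"older continuous with exponent $\frac13$. On $[0,t_n]$ it is H\"older continuous with exponent $\alpha_*:=\alpha(p_*)>1$, and hence constant. Thus $G=0$ on $[0,T]$. The same lemma and (ii) show that $G'=0$ almost everywhere.

\step{Step 2: strict monotonicity.} Let $T<s<t$, and take $n$ so large that $s>t_n''$ and $\sigma_n(t)-\sigma_n(s)\geq1$. During $[s,t]$, the mass in the sizes $x<\La^{n+1}$ decreases by at least the mass of the clusters of size $\La^{n+1}$ which are formed. By Lemma~\ref{lem:output} this is
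\begin{equation*}
\lambda^{-n-1}\int_s^tS_1^+\geq\frac{\e}{C}\,\lambda^{-n}c_n(t)\,.
\end{equation*}
We compare it with the mass in the sizes $x\geq\La^{n+1}$ at time $t$. By \eqref{zbound} and \eqref{mu}, the levels $l>n$ contribute at most $\sum_{l>n}2\lambda^{-l}c_l(t)\leq C_\e\lambda^{-n-1/2}c_n(t)$. At a level $l\leq n$ only the indices $m>\La^{n+1-l}$ count, and these satisfy $m\leq\nu^5\La^{-2(n-l)}\omega_m$. At that level $\Psi(t)\leq c_l(t)\leq\mu_n(t)=c_n(t)$. So these levels contribute at most $2\nu^5\lambda^{-n}c_n(t)$ in total. Altogether
\begin{equation*}
G(t)-G(s)\geq\Bigl(\frac\e C-o(1)\Bigr)\lambda^{-n}c_n(t)>0\,,
\end{equation*}
and (i) is proved.

\step{Step 3: dimension.} Fix a compact interval $I_*\subset(T,\infty)$ and cover it by dyadic intervals $I$ of small length $r$. Constants $C'$ below do not depend on $r$. Let $q=1/(1+\alpha_*)$. Lemma~\ref{lem:local} gives $\mathrm dG(I)^q\leq C'r^{1-q}\Mo_{p_*}(t)$ for every $t$ in the dyadic interval preceding $I$. Averaging in $t$ and summing over $I$, we obtain from (ii)
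\begin{equation*}
\sum_I\mathrm dG(I)^q\leq C'r^{-q}.
\end{equation*}
Let $d>1/\alpha_*$, and call $I$ heavy if $\mathrm dG(I)>r^d$. There are at most $r^{-d}$ heavy intervals. The others have total measure at most $C'r^{d(1-q)-q}=C'r^{q(d\alpha_*-1)}$, which is summable over dyadic $r$. By the Borel--Cantelli lemma, $\mathrm dG$-almost every point of $I_*$ lies in a heavy interval for all small $r$. The set of these points has Hausdorff dimension at most $d$. Since $1/\alpha_*=\frac{\gamma-1-2\delta_0}{\gamma-1+2\delta_0}$, this proves (iii).

\step{Step 4: slowly decaying tails.} Let $\frac{\gamma+1}{2}-\delta_0<p<\gamma$. Then $\alpha(p)>1/\alpha_*$, and we choose $d$ between these two numbers. For $j\in\N$ the set $E_j=\{t\in I_*:\Mo_p(t)\leq j\}$ is closed, by Fatou's lemma. Applying Lemma~\ref{lem:local} at the leftmost point of $E_j\cap I$ gives $\mathrm dG(E_j\cap I)\leq C'r^{\alpha(p)}$. We use this for the heavy intervals and find
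\begin{equation*}
\mathrm dG(E_j)\leq C'\bigl(r^{\alpha(p)-d}+r^{q(d\alpha_*-1)}\bigr)\to0\qquad\text{as }r\to0.
\end{equation*}
So $\Mo_p(t)=\infty$ for $\mathrm dG$-almost every $t$. Letting $p$ decrease to $\frac{\gamma+1}{2}-\delta_0$ proves (iv).
\end{proof}

\appendix
\section{A relaxation oscillator}\label{sect:osc}

We show that the system \eqref{osc}, when started almost empty, releases a batch of clusters after a pause and becomes almost empty again. The lemma does not depend on the rest of the paper. Define the absolute constants
\begin{equation*}
C_0=600\,e^{280},\qquad Q=\lceil100C_0\rceil,\qquad\ell=10QC_0\,,\qquad\vartheta=\frac1{2\ell C_0^2}\,,\qquad\delta=\frac{\vartheta}{160\,C_0^\ell}\,.
\end{equation*}
The value of $C_0$ comes from \eqref{c3}. We write $|z|=\sum z_m$ and $|\rho|=\sum|\rho_m|$, where the sums run over the sizes in \eqref{osc}.

\begin{lemma}[One cycle]\label{lem:osc}
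There are an even integer $N\geq100Q$ and numbers $B,\e_0>0$ with the following property. Let $c>0$ be continuous on $[0,\ell]$, and suppose that for $0\leq s\leq s'\leq\ell$
\begin{equation*}
c(s)\leq2c(s')\,,\qquad\qquad c(s')\leq C_0c(s)\quad\text{if }s\geq\tfrac14\text{ and }s'\leq s+4.
\end{equation*}
Let $z\geq0$ solve \eqref{osc} on $[0,\ell]$, with $\int_0^\ell|\rho|\leq\e_0c(\frac14)$ and $|z(0)|\leq\delta c(\frac14)$. Then there is $\sigma_1\in[4,\ell-1]$ such that $|z(\sigma_1)|\leq\delta c(\sigma_1+\frac14)$ and
\begin{equation}\label{pause}
\int_0^{1/2}z_M\leq\frac\vartheta4\int_0^{\sigma_1}z_M\,.
\end{equation}
\end{lemma}

\begin{proof}
The system is homogeneous of degree one in $(z,c,\rho)$, so we may assume that $c(\frac14)=1$. Then $c\leq C_0$ on $[0,4]$, and $\frac12\leq c\leq C_0^\ell$ on $[\frac14,\ell]$. In this proof $o(1)$ denotes quantities which become arbitrarily small if first $N$, then $B$, and then $1/\e_0$ is taken large. Set
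\begin{equation*}
X=\sum_{m\in\A}z_m\,,\qquad A=\sum_{m\in\A}\frac{M-m}{2}z_m\,,\qquad b=Nz_2\,,\qquad v=Nz_{H-1}\,,\qquad u=\frac Bcz_2X\,.
\end{equation*}
Here $A$ is the number of dimers which the clusters in $\A$ can still absorb, and $X\leq A\leq QX$. Up to remainders whose integral in absolute value is $o(1)$,
\begin{equation}\label{balances}
z_2'=c-b-u\,,\qquad A'=Qv-u\,,\qquad(X+z_M)'=v-Nz_M\,,
\end{equation}
and $(z_2+z_M)'\leq c-N(z_2+z_M)$. Hence $z_2+z_M=o(1)$ on $[\frac12,\ell]$.

The sizes $3,\ldots,H-1$ form a linear chain of $N$ stages with inflow $b$ and outflow $v$. The time needed to cross it is a sum of $N$ independent exponential variables, with total mean $1$ and variance $1/N$. Thus, up to a fraction $o(1)$, whatever enters the chain leaves it after a time between $\frac12$ and $\frac32$.

\step{Step 1: the pause.} The initial content of the chain, together with $X(0)+z_M(0)$, is at most $\delta$. The inflow during $[0,\frac12]$ is at most $C_0$, so it contributes only $o(1)$ to $\int_0^{1/2}v$. By \eqref{balances},
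\begin{equation*}
\int_0^{1/2}Nz_M\leq\delta+o(1)\leq2\delta\,,\qquad\int_0^{1/2}u\leq Q\delta+o(1)\,.
\end{equation*}
Consequently $\int_0^{1/2}b\geq\frac18-Q\delta-o(1)\geq\frac1{10}$.

\step{Step 2: the inhibition.} It follows that $\int_0^2v\geq\frac1{11}$. Since $\int_0^4u\leq4C_0+1$, we have $A\geq\frac Q{11}-4C_0-2\geq c$ on $[2,4]$. Let $\sigma_1$ be the first point of $[4,\ell-1]$ at which $A=\delta c/4$, or $\sigma_1=\ell-1$ if there is none. On $[2,\sigma_1]$ we have $X\geq\delta c/(4Q)$, and so $b\leq\frac{4QN}{B\delta}u$. As $\int_0^\ell u$ is bounded independently of $N$ and $B$, we get $\int_2^{\sigma_1}b=o(1)$. The first two equations in \eqref{balances} now give
\begin{equation*}
\frac{\sigma_1-2}{2}-o(1)\leq\int_0^{\sigma_1}u\leq Q\Bigl(\delta+\int_0^{\sigma_1}b\Bigr)+o(1)\leq Q(2C_0+1)\,.
\end{equation*}
Hence $\sigma_1<\ell-1$, and $A(\sigma_1)=\delta c(\sigma_1)/4$.

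\step{Step 3: the end of the cycle.} Since $\sigma_1\geq4$ and $\int_2^{\sigma_1}b=o(1)$, the content of the chain at $\sigma_1$ is $o(1)$. Therefore
\begin{equation*}
|z(\sigma_1)|\leq\frac\delta4c(\sigma_1)+o(1)\leq\frac\delta2c(\sigma_1)\leq\delta c(\sigma_1+\tfrac14)\,.
\end{equation*}
Finally, the last equation in \eqref{balances} gives $\int_0^{\sigma_1}Nz_M\geq\frac1{11}-\delta C_0^\ell-o(1)\geq\frac1{20}$. As $40\delta\leq\vartheta/4$, comparison with Step 1 proves \eqref{pause}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} R.~C. Ball, C.~Connaughton, P.~P. Jones, R.~Rajesh and O.~Zaboronski. Collective oscillations in irreversible coagulation driven by monomer inputs and large-cluster outputs. \emph{Phys. Rev. Lett.} 109 (2012), 168304.

\bibitem{BNV} M.~Bonacini, B.~Niethammer and J.~J.~L. Vel\'azquez. Self-similar gelling solutions for the coagulation equation with diagonal kernel. arXiv:1711.02966.

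\bibitem{BF} G.~Breschi and M.~A. Fontelos. Self-similar solutions of the second kind representing gelation in finite time for the Smoluchowski equation. \emph{Nonlinearity} 27 (2014).

\bibitem{CRZ04} C.~Connaughton, R.~Rajesh and O.~Zaboronski. Stationary Kolmogorov solutions of the Smoluchowski aggregation equation with a source term. \emph{Phys. Rev. E} 69 (2004), 061114.

\bibitem{CRZ05} C.~Connaughton, R.~Rajesh and O.~Zaboronski. Breakdown of Kolmogorov scaling in models of cluster aggregation. \emph{Phys. Rev. Lett.} 94 (2005), 194503.

\bibitem{vDE} P.~G.~J. van Dongen and M.~H. Ernst. On the occurrence of a gelation transition in Smoluchowski's coagulation equation. \emph{J. Stat. Phys.} 44 (1986).

\bibitem{EF} J.~Eggers and M.~A. Fontelos. Anomalous dimensions of the Smoluchowski coagulation equation. arXiv:2212.12714.

\bibitem{EMP} M.~Escobedo, S.~Mischler and B.~Perthame. Gelation in coagulation and fragmentation models. \emph{Comm. Math. Phys.} 231 (2002).

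\bibitem{EV} M.~Escobedo and J.~J.~L. Vel\'azquez. Classical non-mass-preserving solutions of coagulation equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012).

\bibitem{FLNV21} M.~A. Ferreira, J.~Lukkarinen, A.~Nota and J.~J.~L. Vel\'azquez. Stationary non-equilibrium solutions for coagulation systems. \emph{Arch. Ration. Mech. Anal.} 240 (2021).

\bibitem{FLNV24} M.~A. Ferreira, J.~Lukkarinen, A.~Nota and J.~J.~L. Vel\'azquez. Non-power law constant flux solutions for the Smoluchowski coagulation equation. \emph{SIAM J. Math. Anal.} 56 (2024).

\bibitem{Fou} N.~Fournier. On gelation for the Smoluchowski equation. arXiv:2501.03867.

\bibitem{HEZ} E.~M. Hendriks, M.~H. Ernst and R.~M. Ziff. Coagulation equations with gelation. \emph{J. Stat. Phys.} 31 (1983).

\bibitem{Jeon} I.~Jeon. Existence of gelling solutions for coagulation-fragmentation equations. \emph{Comm. Math. Phys.} 194 (1998).

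\bibitem{KP} J.-P. Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22 (1976).

\bibitem{Kak} S.~Kakutani. On equivalence of infinite product measures. \emph{Ann. of Math.} 49 (1948).

\bibitem{Lee} M.~H. Lee. A survey of numerical solutions to the coagulation equation. \emph{J. Phys. A} 34 (2001).

\bibitem{Ley} F.~Leyvraz. Scaling theory and exactly solved models in the kinetics of irreversible aggregation. \emph{Phys. Rep.} 383 (2003).

\bibitem{LT81} F.~Leyvraz and H.~R. Tschudi. Singularities in the kinetics of coagulation processes. \emph{J. Phys. A} 14 (1981).

\bibitem{LT82} F.~Leyvraz and H.~R. Tschudi. Critical kinetics near gelation. \emph{J. Phys. A} 15 (1982).

\bibitem{Mai} A.~A. Mailybaev. Solvable intermittent shell model of turbulence. arXiv:2103.14732.

\bibitem{NPSV} B.~Niethammer, R.~L. Pego, A.~Schlichting and J.~J.~L. Vel\'azquez. Oscillations in a Becker--D\"oring model with injection and depletion. arXiv:2102.06751.

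\end{thebibliography}

\end{document}
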